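# Entropy-Optimal Sampling and Compression with Pointwise Probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the entropy wasted by rejection sampling can be removed in polynomial time. Suppose the probabilities of a distribution $P$ on $n$-bit strings can be evaluated pointwise, and are at most $M$ times those of a proposal with a computable CDF. We sample $P$ exactly with $H(P)+2+\epsilon$ fair coin flips in expectation, in expected time $\mathrm{poly}(n,M,1/\epsilon)$. Up to $\epsilon$, this is the bound that Knuth and Yao obtain from the entire probability table. Over an online sequence of targets, the loss falls to $\epsilon$ per sample. If the normalizing constant is known only to relative error $\eta$, the loss grows by $O(\eta n)$, and we prove that this term is necessary.

The main tool is a local form of Kraft's inequality, in which a prefix code is encoded and decoded without being constructed in full. It also compresses flat sources with a membership algorithm and entropy at most $k=n-O(\log n)$ to $k+O(1)$ bits. This closes the gap left by the bound $k+\mathrm{polylog}(n-k)$ of Trevisan, Vadhan and Zuckerman.

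## 1 Introduction

Many distributions are easy to evaluate at a point and hard to sum. The standard way to sample them is von Neumann's *rejection method* [vN51]: draw a candidate from a simpler distribution, accept it with a suitable probability, and otherwise start again.

Each rejection discards the coin flips that produced the candidate. For example, about one in 709 integers with 1024 bits is prime. Drawing such integers until one is prime takes more than 700,000 flips on average, although the result has fewer than 1014 bits of entropy.

**Entropy Cost.** Knuth and Yao [KY76] showed that an exact sampler for $P$ needs at least $H(P)$ flips in expectation, that $H(P)+2$ always suffice, and that the constant 2 cannot be lowered in general. We call the excess over $H(P)$ the *entropy loss*. Their sampler is built from a table of all the probabilities. The interval method [HH97] also has constant loss, and needs only the cumulative distribution function (CDF).

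**Pointwise Access.** A rejection sampler has neither a table nor the CDF of its target. In fact, the CDF can be #P-hard to compute. For a circuit $C$, the set $\{(C(x),x)\}$ is easy to recognize and has density exactly $1/2$, but its CDF at the midpoint counts the zeros of $C$.

We ask whether pointwise access suffices for exact sampling with constant entropy loss in polynomial time. To our knowledge this was open even for the uniform distribution on a set of density $1/2$ given by a membership oracle. In the corresponding compression problem [GS91, TVZ05], the best known overhead is unbounded as the density decreases.

**Key Idea: A Local Kraft Inequality.** Optimal samplers and optimal codes both assign strings of prescribed lengths to outcomes, so that no string is a prefix of another. The usual assignment keeps a running total over all outcomes. We replace this global total by a counter of logarithmically many bits, kept along a single path of a binary tree.

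The outcomes are first spread over the nodes of the tree by one step on an expander. Almost every path then carries almost the average load, so the counter rarely overflows.

**Overview of the Algorithm.** The sampler feeds coin flips to the decoder of this code. The decoder accounts for all but a small part of the target distribution, and the missing part can be evaluated pointwise.

One short codeword is reserved to call a second procedure, which supplies exactly the missing part. This procedure must examine many candidates with few flips. It draws them pairwise independently, and cancels the resulting bias with a Bernoulli factory.

### 1.1 Main Results

An *instance* consists of oracles for the CDF of a proposal $q$ on $\{0,\dots,2^n-1\}$ and for real weights $w$, together with a bound $M\in[1,2^n]$ such that $0\le w\le Mq$. The target is
$$P=w/Z,\qquad Z:=\sum_x w(x)\in[1-\eta,1],\qquad \eta\le 1/2 .$$
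The algorithm is not given $Z$. Normalized probabilities correspond to $\eta=0$. Unnormalized weights take this form after division by an upper estimate of their sum. Throughout, $2^{-n}\le\epsilon\le1/2$.

> **Theorem 1.1 (Sampling).** There is an algorithm that outputs an exact sample from $P$ in expected time $\mathrm{poly}(n,M,1/\epsilon)$, using at most
> $$H(P)+2+\epsilon+O(\eta n)$$
> coin flips in expectation.

> **Theorem 1.2 (Online Sampling).** Suppose instances with targets $P_1,P_2,\dots$ and common parameters $n,M,\eta$ arrive online, each possibly depending on earlier outputs. They can be sampled exactly, in expected time $\mathrm{poly}(n,M,1/\epsilon)$ each, so that the first $m$ samples use at most
> $$\mathbb E\Big[\sum_{i\le m}H(P_i)\Big]+m\big(\epsilon+O(\eta n)\big)+O(\log(nM/\epsilon))$$
> flips in expectation. Only $O(\log(nM/\epsilon))$ bits are stored between samples.

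> **Theorem 1.3 (Compression).** There is a prefix code whose expected length under $P$ is at most $H(P)+\lg(1/Z)+1+\epsilon$. Encoding and decoding are deterministic and take worst-case time $\mathrm{poly}(n,M,1/\epsilon)$.

Section 8 shows that the term $O(\eta n)$ is optimal. For inverse-polynomial or constant $\eta$, every exact polynomial-time sampler loses $\Omega(\eta n)$ bits on some instance. An uncertain normalizer is therefore much more costly for sampling than for compression.

We obtain the following consequences.

- A set $S\subseteq\{0,1\}^n$ with a membership algorithm and $|S|\le 2^k$, for a given integer $k$, can be compressed to average length $k+\epsilon$ in time $\mathrm{poly}(n,2^{n-k},1/\epsilon)$ (Corollary 4.2).
- An exactly uniform $n$-bit prime can be generated in expected polynomial time with entropy loss $2+o(1)$, unconditionally (Corollary 7.1).
- The same holds for a uniform integer together with its prime factorization (Corollary 7.2).

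The polynomials in the running times have large degree, and we have not tried to optimize them.

## 2 Related Work

**Knuth and Yao [KY76]** give each outcome one leaf for each nonzero binary digit of its probability. We use their rule and their bound on its cost. What is new is that almost all of such a tree can be navigated with pointwise queries. The table compares the access required by exact samplers when $\eta=0$.

| Method | Access to the target | Expected flips |
|---|---|---|
| Knuth–Yao [KY76] | full table | $<H(P)+2$ |
| Fast Loaded Dice Roller [SFRM20] | full table, rational | $<H(P)+6$ |
| Interval method [HH97] | CDF | $\le H(P)+3$ |
| Rejection [vN51] | pointwise | $O(M(H(q)+1))$ |
| Theorem 1.1 | pointwise | $\le H(P)+2+\epsilon$ |

**Goldberg and Sipser [GS91]** showed that sufficiently sparse languages in P can be compressed by logarithmically many bits in probabilistic polynomial time.

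**Trevisan, Vadhan and Zuckerman [TVZ05]** give the result closest to ours. They use expanding graphs to compress a flat source with a membership algorithm and entropy at most $k=n-O(\log n)$ to expected length $k+\mathrm{polylog}(n-k)$. We also use expansion, but our codeword does not record which edge was taken. In addition, we allow nonuniform sources and proposals.

**Draper and Saad [DS25]** and **Draper, Harris and Saad [DHS26]** make the amortized loss of online sampling arbitrarily small by carrying a bounded uniform integer between samples. The latter paper allows real probabilities given by a CDF oracle. Section 6 uses their recycled state, including its reset rule and its logarithmic accounting.

**Other Work.** Pairwise independence [CG89] and recycling by hashing [IZ89] reduce the cost of repeated trials, but do not by themselves give exact outputs. Devroye and Gravel [DG17] analyze the bit cost of the rejection method. Fouque and Tibouchi [FT14] reduce the randomness needed for nearly uniform primes. Bach [Bac88] and Kalai [Kal03] generate uniform factored integers with polynomially many flips.

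We borrow two further techniques. Sending tokens along edges in round-robin order is the rotor-router rule [CS06]. The Bernoulli factory in Appendix A is a variant of Huber's [Hub16], for a problem solved earlier in [KO94, NP05].

## 3 Computational Model

**Notation.** We write $\lg$ for the base-two logarithm and $t^+$ for $\max\{t,0\}$.

**Real Numbers.** As in [DHS26], an oracle for a real function takes an argument and a precision $k$. It returns a multiple of $2^{-k}$ at distance less than $2^{-k}$ from the true value. Oracles are deterministic, and a call is charged time polynomial in $n$ and $k$.

A coin whose bias is given by an oracle costs $O(1)$ expected flips. To toss it, compare the first $t$ bits of a uniform real with the oracle's answer at precision $t$, for $t=1,2,\dots$. The comparison is still undecided at step $t$ with probability $O(2^{-t})$.

**Small-Bias Sets.** We use one published construction.

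**Proposition 3.1** ([AGHP92]). *Given $L$ and $\lambda\in(0,1)$, one can compute in time $\mathrm{poly}(L/\lambda)$ a list $e_0,\dots,e_{D-1}\in\{0,1\}^L$, with $D=O(L^2/\lambda^2)$, such that $\big|\frac1D\sum_i(-1)^{\langle y,e_i\rangle}\big|\le\lambda$ for every nonzero $y$.*

For $m\le L$, truncate each $e_i$ to its first $m$ bits. For $u:\{0,1\}^m\to\mathbb R$, put $(Au)(z):=\frac1D\sum_i u(z\oplus e_i)$. The operator $A$ preserves the mean and shrinks every other Fourier coefficient by a factor of magnitude at most $\lambda$. By Parseval's identity, under the uniform measure,
$$\|Au-\mathbb Eu\|_2\le\lambda\|u\|_2. \tag{1}$$

**Coins of Unknown Bias.** The next result is used to restore exactness.

**Proposition 3.2.** *There is an algorithm* Reciprocal *that, given a coin of unknown bias $o\le1/8$, outputs 1 with probability exactly $1/(2(1-o))$. It uses $O(1)$ tosses of that coin, fair flips and time in expectation.*

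*Proof.* See Appendix A. ∎

## 4 A Local Kraft Inequality

A *request system* of depth $L$ and slack $c$ is a family of sets $R_\ell\subseteq\{0,1\}^{\ell+c}$, for $1\le\ell\le L$, with a membership oracle. An element of $R_\ell$ is a *request* for a codeword of length $\ell$, and has *weight* $2^{-\ell}$. Let $\kappa$ denote the total weight.

**Theorem 4.1.** *Suppose $\kappa\le1$, and let $\delta\in(0,1)$. There is a prefix-free assignment of codewords of the requested lengths to some of the requests, called* served, *with these properties.*

1. *The unserved requests have total weight at most $\delta\kappa$. Every request of weight at least $\delta$ is served.*
2. *Given a request, an algorithm* Encode *returns its codeword or reports that it is unserved.*
3. *An algorithm* Decode *reads a stream of bits. If the stream begins with a codeword, it reads exactly that codeword and returns the request. Otherwise it reads at most $L$ bits and returns $\bot$.*

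*Both algorithms are deterministic and take time $\mathrm{poly}(L,2^c,1/\delta)$.*

*Proof.* Apply Proposition 3.1 with $\lambda:=\delta/(4\cdot2^cL)$, and set $b:=\lceil\lg(4LD/\delta)\rceil$. Then $D$ and $2^b$ are polynomial in $L,2^c,1/\delta$. A *slot* is an integer in $[0,2^b)$, written with $b$ bits.

*Short requests.* List all requests with $\ell\le b$ by exhaustive search, in order of increasing $\ell$. Give each the next $2^{b-\ell}$ slots. Its first slot is a multiple of $2^{b-\ell}$, so its slots are the extensions of a single $\ell$-bit string. This string is its codeword.

Let $T_0$ be the number of slots used. Since $T_0\le\kappa2^b\le2^b$, all short requests are served. They include all requests of weight at least $\delta$. If $L\le b$, we are done.

*Long requests.* Let $\ell=b+m$ with $m\ge1$. The *block* of $y\in\{0,1\}^m$ consists of the elements of $R_\ell$ that begin with $y$. It has at most $2^{b+c}$ elements. Number them $t=0,1,\dots$ lexicographically, and send element $t$ to the *bucket*
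$$z=y\oplus e_{t\bmod D}\in\{0,1\}^m .$$
The contents of bucket $z$ can be listed by searching the $D$ blocks $z\oplus e_i$.

Let $N(z)$ be the size of bucket $z$, and define
$$T(z):=T_0+\sum_{z'\text{ a nonempty prefix of }z}N(z').$$
Write $z^-$ for $z$ without its last bit. Give the requests in bucket $z$, in lexicographic order, the numbers $T(z^-),\dots,T(z)-1$. A request with number $s$ is served if $s<2^b$. Its codeword is then the slot $s$ followed by $z$, and has length $\ell$.

*The code is prefix-free.* Long codewords use slots $s\ge T_0$, so they do not extend short ones. Requests in the same bucket have different numbers. If $z$ is a proper prefix of $z'$, then every number in bucket $z$ is less than $T(z)$, and every number in bucket $z'$ is at least $T(z)$.

*The algorithms.* Encode finds the bucket $z$ of its input and lists the buckets of all prefixes of $z$. Decode reads up to $b$ bits, stopping if it sees a short codeword. Otherwise it has read a slot $s\ge T_0$. It then reads $z$ one bit at a time, until $T(z)>s$ or it has read $L$ bits in all. Each algorithm lists at most $L$ buckets.

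*The unserved weight.* Let $\zeta$ be uniform in $\{0,1\}^{L-b}$. The bucket of a request in $R_{b+m}$ is a prefix of $\zeta$ with probability $2^{-m}$. The requests in the buckets along $\zeta$ have the numbers $T_0,\dots,T(\zeta)-1$, so exactly $(T(\zeta)-2^b)^+$ of them are unserved. The unserved weight therefore equals
$$\mathbb E\big(2^{-b}T(\zeta)-1\big)^+. \tag{2}$$

Let $u_m(y)$ be $2^{-b}$ times the size of the block of $y$. Then $0\le u_m\le2^c$, and $\kappa_m:=\mathbb Eu_m$ is the weight of $R_{b+m}$. A block of size $j$ sends at most $j/D+1$ requests along each $e_i$. Hence $N(z)\le2^b(Au_m)(z)+D$, and
$$2^{-b}T(\zeta)\le Y+\delta/4,\qquad Y:=2^{-b}T_0+\sum_m(Au_m)(\zeta_1\cdots\zeta_m).$$
We have $\mathbb EY=\kappa$. By (1), the triangle inequality and Cauchy–Schwarz,
$$\|Y-\kappa\|_2\le\lambda\sum_m\sqrt{2^c\kappa_m}\le\lambda\sqrt{2^cL\kappa}\le\frac\delta4\sqrt\kappa .$$

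If $\kappa\ge1/2$, then (2) is at most $\mathbb E|Y-\kappa|+\delta/4\le\delta/2\le\delta\kappa$. If $\kappa<1/2$, then
$$Y+\delta/4-1\le(Y-\kappa)-1/4\le(Y-\kappa)^2,$$
so (2) is at most $\delta^2\kappa/16$. ∎

The construction never needs the weight of an individual level $R_\ell$. This matters below, where the level weights are unknown.

**Corollary 4.2.** *Let $S\subseteq\{0,1\}^n$ have a membership oracle, and let an integer $1\le k<n$ with $|S|\le2^k$ be given. Then $S$ has an injective encoding of average length at most $k+\epsilon$. It can be computed and inverted deterministically in time $\mathrm{poly}(n,2^{n-k},1/\epsilon)$.*

*Proof.* Take $R_k=S$, all other levels empty, and $\delta=\epsilon/n$. At most a $\delta$ fraction of $S$ is unserved. Encode these strings by themselves, so that the decoder recognizes them by their length. ∎

One flag bit makes this encoding prefix-free.

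## 5 Single Variable Sampling

We work in a more general setting than that of Theorem 1.1, which Corollary 7.2 will need.

**Definition 5.1.** A *named source* with parameters $(n,c,r,M,\gamma)$, where $r,M\ge1$, is a finite set with a weight oracle $w$ of total mass $Z\in[1-\eta,1]$, and the following.

- A sampler for a proposal $q$ with $w\le Mq$, and an oracle for $w/q$. The sampler's number of flips has second moment at most $r^2$.
- A partial injective map $\nu$ to strings of length at most $n$, with algorithms to compute and invert it. Every named $x$ satisfies $w(x)\le2^{c-|\nu(x)|}$. The unnamed elements have total weight at most $\gamma$.

**Proposition 5.2.** *An instance yields a named source with parameters $(n+2,\ \lceil\lg16M\rceil,\ n+2,\ 4M,\ 0)$ whose operations take polynomial time.*

*Proof.* Let $\phi(x)$ be the oracle's value for the CDF of $q$ at precision $n$. Put $C(-1):=0$ and $C(x):=2^n\phi(x)+3(x+1)$. These integers satisfy
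$$C(x)-C(x-1)\ge2^nq(x)+1,\qquad C(2^n-1)=2^{n+2}.$$
The cells $2^{-n-2}[C(x-1),C(x))$ therefore partition $[0,1)$, and their lengths satisfy $q'(x)\ge q(x)/4$. Use $q'$ as the proposal. It is sampled with $n+2$ flips and a binary search.

Let $\nu(x)$ specify the leftmost longest dyadic interval in the cell of $x$. Then $2^{-|\nu(x)|}\ge q'(x)/4\ge w(x)/(16M)$. To invert $\nu$, find the cell containing the left endpoint of the interval and check its name. ∎

Fix a power of two $\theta\le1/4$, and define
$$E:=(\eta+\theta)\big(n+\lg(1/\theta)\big)+r\sqrt{M\theta}\,\lg(M/\theta).$$

**Theorem 5.3.** *For a named source with $\gamma\le\theta/256$, there are two algorithms that output $X\sim P$ exactly. Each uses $\mathrm{poly}(n,2^c,r,M,1/\theta)$ steps and calls to the source in expectation.*

1. *The first uses at most $H(P)+2+O(E)$ flips in expectation.*
2. *The second also returns integers $0\le I<J\le512/\theta$. If $B$ is its number of flips, then $I$ is uniform given $(X,J,B)$, and $\lg J\le B$. Moreover,*
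$$\mathbb E[B-\lg J]\le H(P)+O(E).$$

### 5.1 Sampling a Small Residual

**Proposition 5.4.** *Suppose $0\le\rho\le Mq$ and $\sum_x\rho(x)\le\theta/64$, and that $\rho/q$ has an oracle. There is an algorithm* Residual *that outputs each $x$ with probability exactly $\rho(x)/\theta$, and otherwise outputs $\bot$. In expectation it uses $O(r\sqrt{M/\theta}\,\lg(M/\theta))$ flips and $O(M/\theta)$ runs of the proposal sampler.*

*Proof.* Let $K$ be the power of two in $[8M/\theta,16M/\theta)$, and put
$$v(x):=\frac{2\rho(x)}{\theta Kq(x)}\le\frac14 .$$
From the oracle, compute a multiple $\hat v(x)$ of $1/(128K)$ with $v(x)<\hat v(x)<v(x)+1/(64K)$.

A *table* has one infinite row of bits for each $i\in\{0,1\}^{\lg K}$. Bit $t$ of row $i$ is $\beta_t\oplus\langle y_t,i\rangle$, where $\beta_t$ and $y_t$ are uniform and are drawn when column $t$ is first needed. The rows are uniform and pairwise independent.

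Running the proposal sampler on row $i$ gives a candidate $X_i$. The table *overflows* if $\sum_i\hat v(X_i)>1$. The algorithm is as follows.

1. Draw a table. If it overflows, return $\bot$.
2. Select row $i$ with probability $\hat v(X_i)$, and return $\bot$ if no row is selected. Let $\sigma$ be the prefix of row $i$ that the proposal sampler read.
3. With probability $1-v(X_i)/\hat v(X_i)$, return $\bot$.
4. Let $o=o(i,\sigma)$ be the probability that a table overflows, given that row $i$ begins with $\sigma$. Return $X_i$ with probability $1/(2(1-o))$, and otherwise return $\bot$.

We first implement step 4. To toss a coin of bias $o$, draw a new table, setting $\beta_t:=\sigma_t\oplus\langle y_t,i\rangle$ for $t\le|\sigma|$, and test whether it overflows. Every other row of this table is uniform, by pairwise independence. Thus
$$\mathbb E\sum_{j\ne i}\hat v(X_j)\le\frac2\theta\sum_x\rho(x)+\frac1{64}\le\frac3{64}.$$
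Since $\hat v(X_i)\le1/2$, an overflow requires this sum to exceed $1/2$. Markov's inequality gives $o\le1/8$, so Proposition 3.2 applies.

Next we compute the probability of outputting $x$. Summing over the rows and over the strings $\sigma$ on which the proposal sampler halts with output $x$, it is
$$\sum_i\sum_\sigma2^{-|\sigma|}\,(1-o(i,\sigma))\,v(x)\,\frac1{2(1-o(i,\sigma))}=\frac{Kq(x)v(x)}2=\frac{\rho(x)}\theta .$$

Finally, let $B_j$ be the number of bits read from row $j$. Then
$$\mathbb E\max_jB_j\le\Big(\sum_j\mathbb EB_j^2\Big)^{1/2}\le r\sqrt K.$$
The same bound holds in step 4, where row $i$ need not be rerun. Each column costs $1+\lg K$ flips. The expected number of tables is $O(1)$, and Wald's identity gives the stated costs. ∎

### 5.2 The Sampling Algorithm

Put $g:=\lg(256/\theta)$, $L:=n+2g+2$ and $a:=(1-\theta)w$.

**Rounding.** For named $x$, use the oracle to compute a nonnegative multiple of $2^{-(n+g+2)}$ in $[a(x)-2^{-(n+g+1)},\,a(x)]$. Keep its leading $g+1$ binary digits, and call the result $\hat a(x)$. Either $\hat a(x)=0$, or
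$$\hat a(x)=\mu(x)2^{-\ell(x)}\qquad\text{with integers }2^g\le\mu(x)<2^{g+1},\quad \ell(x)\le L.$$
For unnamed $x$, set $\hat a(x):=0$.

There are fewer than $2^{n+1}$ names. So the unnamed elements and the two roundings each lose mass at most $2^{-g}$, and
$$\hat a\le a,\qquad\sum_x\big(a(x)-\hat a(x)\big)\le3\cdot2^{-g}. \tag{3}$$

**Requests.** Each $x$ with $\hat a(x)>0$ makes requests of total weight $\hat a(x)$. The two algorithms differ only here.

- In the first, $x$ requests length $\ell$ for each $\ell$ such that the $\ell$th binary digit of $\hat a(x)$ is 1. These requests have index $i=0$.
- In the second, $x$ makes $\mu(x)$ requests of length $\ell(x)$, with indices $0\le i<\mu(x)$.

Write a request of length $\ell$ as $\nu(x)$, then $i$ in $g+1$ bits, then a 1, then zeros up to total length $\ell+c+g+2$. There is enough room, because $2^{-\ell}\le w(x)\le2^{c-|\nu(x)|}$. Add one *escape* request of weight $\theta$, written as a string of zeros.

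These strings form a request system of depth $L$, slack $c+g+2$ and total weight at most 1. To test membership, parse the string, invert $\nu$ and compute $\hat a$.

Apply Theorem 4.1 with $\delta=2^{-g}$. The escape request is served, since $\theta\ge\delta$. Let $f(x)$ be the total weight of the served requests of $x$, and let $\rho:=a-f$. By (3),
$$0\le\rho\le Mq,\qquad\sum_x\rho(x)\le4\cdot2^{-g}=\theta/64. \tag{4}$$

We can compute $f(x)$ exactly with Encode. If $f(x)=0$, then $\rho/q=(1-\theta)w/q$ at $x$. Otherwise $w(x)\ge2^{-L}$ and $\rho/q=(w/q)(1-\theta-f/w)$. In both cases $\rho/q$ can be approximated efficiently, so Proposition 5.4 applies.

**Algorithm 1.** Exact sampling with pointwise probabilities.

```
repeat
    R ← Decode(stream of fair coin flips)
    if R is a request of some x:
        return x
    if R is the escape request:
        x ← Residual
        if x ≠ ⊥: return x
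```

When the second algorithm returns through a request of $x$, it sets $J$ to the number of served requests of $x$, and $I$ to the rank of the decoded request among them. When it returns through Residual, it sets $(I,J)=(0,1)$.

**Proposition 5.5.** *Each iteration returns $x$ with probability $a(x)$. Hence $X\sim P$, and each iteration succeeds with probability $\pi:=(1-\theta)Z\ge3/8$.*

*Proof.* A served request is decoded with probability equal to its weight. So $x$ is returned with probability $f(x)+\theta\cdot\rho(x)/\theta=a(x)=\pi P(x)$. ∎

### 5.3 Analysis of Entropy Loss

The function $h(t):=t(\lg(1/t)+2)$ is increasing on $[0,1]$, because $h'(t)\ge2-\lg e>0$. Since $a=\pi P$,
$$\sum_xh(a(x))=\pi\big(H(P)+\lg(1/\pi)+2\big). \tag{5}$$

**Lemma 5.6** ([KY76]). *If $t=\sum_{\ell\in\Lambda}2^{-\ell}$ for a finite set $\Lambda$ of positive integers, then $\sum_{\ell\in\Lambda}\ell2^{-\ell}\le h(t)$.*

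*Proof.* Assume $\Lambda$ is nonempty, and let $k=\min\Lambda$. Then $k-1\le\lg(1/t)$. Also,
$$\sum_{\ell\in\Lambda}(\ell-k-1)2^{-\ell}\le-2^{-k}+\sum_{j\ge1}j2^{-k-1-j}=0 .$$
So the sum in the lemma is at most $(k+1)t\le h(t)$. ∎

*Proof of Theorem 5.3.* Exactness and the running time follow from Theorem 4.1 and Propositions 5.4 and 5.5. By Wald's identity, the expected total cost is $1/\pi$ times the expected cost of one iteration. Note that $\lg(1/\pi)=O(\eta+\theta)$.

Call an iteration *direct* if it decodes a request of some $x$. By (4), an iteration is not direct with probability
$$1-\pi+\sum_x\rho(x)\le\eta+2\theta.$$
In that case Decode reads at most $L$ bits. Residual is called with probability $\theta$. So these cases contribute $O(E)$ to the expected cost of an iteration.

For the first algorithm, Lemma 5.6 bounds the contribution of the direct case by $\sum_xh(\hat a(x))\le\sum_xh(a(x))$. Part 1 follows from (5).

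For the second algorithm, a direct iteration returning $x$ reads $\ell(x)$ bits, and $f(x)=J2^{-\ell(x)}$. Hence $\ell(x)-\lg J=\lg(1/f(x))\ge0$, which gives $\lg J\le B$. After subtracting $\lg J$, the direct case contributes
$$\sum_xf(x)\lg\frac1{f(x)}\le\sum_xh(a(x))-2\sum_xf(x)=\pi\Big(H(P)+\lg\frac1\pi\Big)+2\sum_x\rho(x).$$
This proves the bound on $\mathbb E[B-\lg J]$.

All codewords of $x$ have the same length. Replacing the last codeword read by another codeword of $x$ therefore preserves $X$, $J$, $B$ and the probability of the run. So $I$ is uniform given $(X,J,B)$. ∎

*Proof of Theorem 1.1.* Apply Proposition 5.2 and Theorem 5.3, with $\theta$ a power of two of order $(\epsilon/(nM))^4$ and a small enough constant factor. Then $\lg(1/\theta)=O(n)$, and the term $O(E)$ is at most $\epsilon+O(\eta n)$. ∎

## 6 Online Sampling Analysis

We now remove the constant 2 by recycling the index $I$, following [DS25, DHS26]. Choose $\theta$ as in the last proof.

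The state consists of a queue of bits and a pair of integers $0\le U<V<2^{g+1}$. Initially the queue is empty and $(U,V)=(0,1)$. Each instance is handled as follows.

1. Run the second algorithm of Theorem 5.3, and emit $X$. Take its flips from the queue, using fresh flips only when the queue is empty.
2. Set $(U,V)\leftarrow(UJ+I,\ VJ)$. Now $V<2^{2g+2}$.
3. Let $t:=(\lfloor\lg V\rfloor-g)^+$ and $V':=\lfloor V/2^t\rfloor$. If $U<2^tV'$, append the low $t$ bits of $U$ to the queue and set $(U,V)\leftarrow(\lfloor U/2^t\rfloor,V')$. Otherwise reset $(U,V)\leftarrow(0,1)$.

*Proof of Theorem 1.2.* Let the *history* consist of the instances so far, the triples $(X,J,B)$, and the record of resets. It determines $V$ and the length of the queue. We claim that, given the history, $U$ and the queued bits are uniform and independent.

Suppose this holds before step 1. The sampler then reads independent fair bits, so its output has the right law given the history. It stops at a stopping time of these bits, so the unread bits remain uniform and independent of those read. By Theorem 5.3, $I$ is uniform given the extended history. Thus $U$ is uniform after step 2. If step 3 does not reset, $U$ is uniform below $2^tV'$, and its quotient and remainder are uniform and independent. This proves the claim.

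Let $\Psi$ be the length of the queue plus $\lg V$. Step 3 never increases $\Psi$. If step 1 uses no fresh flips, then steps 1 and 2 change $\Psi$ by $\lg J-B\le0$. Otherwise the queue is empty after step 2. Hence $\Psi\le2g+2$ at all times, which bounds the stored state.

Step 3 avoids a reset with probability $p=2^tV'/V\ge1-2^{-g}$. Its expected decrease of $\Psi$ is
$$(1-p)\lg V+p\lg(1/p)\le2^{-g}(2g+4)=O(E).$$
The number of fresh flips for one sample equals $B-\lg J$, plus the decrease in step 3, plus the net change of $\Psi$. Summing over $m$ samples and applying Theorem 5.3 gives at most
$$\mathbb E\sum_{i\le m}H(P_i)+O(mE)+2g+2$$
fresh flips in expectation. ∎

## 7 Applications

### 7.1 Compression

*Proof of Theorem 1.3.* Use Proposition 5.2 and the construction of Section 5.2, but let $x$ make only the request for the leading digit of $\hat a(x)$. This request has length $\lceil\lg(1/\hat a(x))\rceil$. If it is served, encode $x$ by its codeword. Otherwise use the escape codeword followed by the $n$ bits of $x$. The resulting code is prefix-free.

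Call $x$ *good* if it is served and $\hat a(x)\ge(1-\sqrt\theta)a(x)$. By (3), the elements violating this inequality have $a$-mass $O(\sqrt\theta)$. Each other unserved element has $a(x)$ at most four times the weight of its request, so together these have $a$-mass at most $4\delta$.

Thus $X$ is good except with probability $O(\sqrt\theta)$. A good $x$ has length at most $\lg(1/w(x))+1+O(\sqrt\theta)$, and every $x$ has length at most $L+n$. Since $\mathbb E\lg(1/w(X))=H(P)+\lg(1/Z)$, it suffices to take $\theta$ a small enough power of two of order $(\epsilon/n)^2$. ∎

### 7.2 Primes and Factored Integers

**Corollary 7.1.** *Let $\Pi_n$ be the number of $n$-bit primes, and fix $A>0$. An exactly uniform $n$-bit prime can be generated in expected polynomial time, with at most $\lg\Pi_n+2+n^{-A}$ flips in expectation.*

*Proof.* The prime number theorem with its classical error term states that the number of primes up to $x$ is $\mathrm{li}(x)+O(xe^{-c_0\sqrt{\ln x}})$ for some $c_0>0$. For large $n$ we can therefore compute, in polynomial time, a rational $\widehat\Pi$ with
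$$\Pi_n\le\widehat\Pi\le(1+n^{-A-2})\Pi_n.$$
Let $w$ equal $1/\widehat\Pi$ on the $n$-bit primes and 0 elsewhere. It is computable in polynomial time [AKS04]. Apply Theorem 1.1 with the uniform proposal, $M=O(n)$ and $\eta=\epsilon=n^{-A-2}$. The finitely many remaining $n$ are handled by Knuth–Yao trees. ∎

**Corollary 7.2.** *Fix $A>0$. Given an $n$-bit integer $N$, a uniform element of $\{1,\dots,N\}$ can be generated with its prime factorization in expected polynomial time, using at most $\lg N+2+n^{-A}$ flips in expectation.*

*Proof.* We make the set of factorizations a named source with $w=1/N$ and $\eta=0$.

*The proposal.* A trial of Kalai's sampler [Kal03] starts from $N$ and repeatedly draws a uniform positive integer no larger than the previous one, until it reaches 1. If the product $x$ of the primes drawn is at most $N$, the trial accepts $x$ with probability $x/N$. The accepted value is exactly uniform, and a trial succeeds with probability $\Omega(1/n)$.

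Each draw at least halves the current value with probability at least $1/3$. So the number of trials, the length of a trial and the cost of a draw all have exponential tails on a polynomial scale. We may therefore take $M=1$ and $r=\mathrm{poly}(n)$. Choose an inverse-polynomial $\theta$ for which the term $O(E)$ is at most $n^{-A}$ whenever names have length $O(n)$. Put $\gamma:=\theta/256$.

*The names.* There are $O(2^k/k)$ primes with $k$ bits. For each $k\le n$, Theorem 4.1 gives codewords of a common length $k-\lg k+O(1)$ to all but a $\gamma/(2n)$ fraction of them. The reciprocals of the primes without codewords sum to at most $\gamma/2$. Hence a uniform $x\le N$ has such a factor with probability at most $\gamma/2$.

Let $x$ have prime factors $p_1\ge\dots\ge p_j$, counted with multiplicity. Let $k_i$ be the bit length of $p_i$, and put $k_0:=n$. For each $i$ write a 1, then $k_i-1$ in $\lceil\lg k_{i-1}\rceil$ bits, then the codeword of $p_i$. End with a 0. The terms $\lg k_i$ telescope, and $\sum_ik_i\le\lg N+j$. So this string has length at most $\lg N+\lg n+O(j+1)$.

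It remains to bound $j=j(x)$. We have $(3/2)^{j(x)}=\sum_{d\mid x}\psi(d)$, where $\psi$ is multiplicative and $\psi(p^i)=\frac12(3/2)^{i-1}$. By Mertens' estimate,
$$\frac1N\sum_{x\le N}(3/2)^{j(x)}\le\sum_{d\le N}\frac{\psi(d)}d\le\prod_{p\le N}\Big(1+\frac1{2p-3}\Big)=n^{O(1)}.$$
Thus $j\le j_0$ except with probability $\gamma/2$, for some $j_0=O(\log n)$.

Name $x$ by the string above if $j\le j_0$ and all its prime factors have codewords. Names can be computed and inverted in polynomial time, and Definition 5.1 holds with $c=O(\log n)$. Apply Theorem 5.3. ∎

## 8 Entropy Lower Bound

We show that the term $O(\eta n)$ is needed even for the uniform proposal and $M=1$. Take $w=2^{-n}\mathbf 1_S$, so that a weight query amounts to a membership query.

**Theorem 8.1.** *Let $0<\eta\le1/2$ with $\eta2^n$ an integer. Suppose an algorithm with a membership oracle samples exactly uniformly from every $S\subseteq\{0,1\}^n$ with $|S|\ge(1-\eta)2^n$. Let $S$ be any set of size $(1-\eta)2^n$, and suppose the algorithm makes at most $\tau\ge1$ queries on $S$ in expectation. Then its expected number of flips on $S$ is at least*
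$$\lg|S|+\frac\eta4\Big(n-\lg\frac{8\tau}{\eta^2}\Big).$$

*Proof.* Put $t:=4\tau/\eta$ and $k:=\lg|S|+\lg(\eta2^n/(2t))$. Call a halting run on $S$ *short* if it uses at most $k$ flips and at most $t$ queries.

Fix $x\in S$. Each short run has probability at least $2^{-k}$, and the runs with output $x$ have total probability $1/|S|$. So at most $2^k/|S|$ short runs output $x$. Together they query at most $t2^k/|S|=\eta2^n/2$ strings.

Let $S_x$ consist of all strings except those that lie outside $S$ and are queried by one of these runs. Then $|S_x|\ge(1-\eta/2)2^n$. Each of the runs is also a run on $S_x$, with the same output $x$. By exactness on $S_x$, their total probability is at most $1/|S_x|$.

Summing over $x\in S$, the run on $S$ is short with probability at most
$$\frac{1-\eta}{1-\eta/2}\le1-\frac\eta2 .$$
By Markov's inequality, it makes more than $t$ queries with probability at most $\eta/4$. It therefore uses more than $k$ flips with probability at least $\eta/4$.

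Every halting run has probability at most $1/|S|$, so it uses at least $\lg|S|$ flips. The expected number of flips is thus at least $\lg|S|+\frac\eta4(k-\lg|S|)$, as claimed. ∎

## Appendix A. Algorithm Reciprocal: Proof of Proposition 3.2

We first produce a coin of bias $2o$. Define
$$h_k:=3k^2,\qquad C_1:=2,\qquad C_{k+1}:=(1+1/h_k)C_k .$$
Then $C_k\le2e^{\pi^2/18}<4$, so $C_ko\le1/2$.

Run a walk on the nonnegative integers, starting at position 1 in stage 1. In stage $k$, the walk moves down with probability $C_ko/(1+C_ko)\le1/3$, and up otherwise. To generate one move, repeat the following until a move is made. With probability $1/(1+C_k)$, move up. Otherwise toss the given coin, and move down if it shows 1. This takes at most five attempts in expectation.

If the walk reaches 0, output 1. If it reaches $h_k$, continue to stage $k+1$ with probability $(1+1/h_k)^{-h_k}\le1/2$, and otherwise output 0.

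Stage $k$ is reached with probability at most $2^{1-k}$. The upward drift is at least $1/3$, so the stage lasts at most $3h_k$ moves in expectation. Its arithmetic involves rationals of $\mathrm{poly}(k)$ bits. The total expected cost is therefore $O(1)$.

Assign the value $(C_ko)^i$ to position $i$ in stage $k$. After termination, let the value be the output. For $u=C_ko$,
$$\frac u{1+u}\,u^{i-1}+\frac1{1+u}\,u^{i+1}=u^i,$$
so a move preserves the expected value. A change of stage preserves it by the definition of $C_{k+1}$. The value is thus a martingale in $[0,1]$, and the output is 1 with probability $C_1o=2o$.

Reciprocal repeats the following. Flip a fair coin, and output 1 if it shows heads. Otherwise toss the coin of bias $2o$, and output 0 if it shows 0. There are at most two repetitions in expectation. The probability $z$ of output 1 satisfies $z=\frac12+oz$, so $z=1/(2(1-o))$. ∎

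## References

[AGHP92] N. Alon, O. Goldreich, J. Håstad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms*, 1992.

[AKS04] M. Agrawal, N. Kayal and N. Saxena. PRIMES is in P. *Annals of Mathematics*, 2004.

[Bac88] E. Bach. How to generate factored random numbers. *SIAM Journal on Computing*, 1988.

[CG89] B. Chor and O. Goldreich. On the power of two-point based sampling. *Journal of Complexity*, 1989.

[CS06] J. Cooper and J. Spencer. Simulating a random walk with constant error. *Combinatorics, Probability and Computing*, 2006.

[DG17] L. Devroye and C. Gravel. The expected bit complexity of the von Neumann rejection algorithm. *Statistics and Computing*, 2017.

[DHS26] T. L. Draper, D. G. Harris and F. A. Saad. Online random sampling with real probabilities. arXiv preprint, 2026.

[DS25] T. L. Draper and F. A. Saad. Efficient online random sampling via randomness recycling. arXiv preprint, 2025.

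[FT14] P.-A. Fouque and M. Tibouchi. Close to uniform prime number generation with fewer random bits. *ICALP*, 2014.

[GS91] A. V. Goldberg and M. Sipser. Compression and ranking. *SIAM Journal on Computing*, 1991.

[HH97] T. S. Han and M. Hoshi. Interval algorithm for random number generation. *IEEE Transactions on Information Theory*, 1997.

[Hub16] M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combinatorics, Probability and Computing*, 2016.

[IZ89] R. Impagliazzo and D. Zuckerman. How to recycle random bits. *FOCS*, 1989.

[Kal03] A. Kalai. Generating random factored numbers, easily. *Journal of Cryptology*, 2003.

[KO94] M. S. Keane and G. L. O'Brien. A Bernoulli factory. *ACM Transactions on Modeling and Computer Simulation*, 1994.

[KY76] D. E. Knuth and A. C. Yao. The complexity of nonuniform random number generation. In *Algorithms and Complexity: New Directions and Recent Results*, 1976.

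[NP05] Ş. Nacu and Y. Peres. Fast simulation of new coins from old. *Annals of Applied Probability*, 2005.

[SFRM20] F. A. Saad, C. E. Freer, M. C. Rinard and V. K. Mansinghka. The Fast Loaded Dice Roller: a near-optimal exact sampler for discrete probability distributions. *AISTATS*, 2020.

[TVZ05] L. Trevisan, S. Vadhan and D. Zuckerman. Compression of samplable sources. *Computational Complexity*, 2005.

[vN51] J. von Neumann. Various techniques used in connection with random digits. *National Bureau of Standards Applied Mathematics Series* 12, 1951.
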